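\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\w}{\mathbf{w}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sinf}{\boldsymbol{S}_\infty}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sP}{\mathscr{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\dev}{dev}

\title{Sharp thresholds for the iterative construction of random graphs with local constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

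\begin{document}
\maketitle

\begin{abstract}
Kryven, Versendaal and de Vries determined the output distribution of a greedy process that builds a constrained perfect matching with $\alpha$ pairs, when their constraint parameter satisfies $M=O(\alpha^{1/2}/(\log\alpha)^2)$. We prove their formula for $M\le c\alpha^{1/2}$ with relative error $O(M(M+\log\alpha)/\alpha)$, and show that the range and the error are both optimal in order. Under a mild condition that holds in the graph models, we then show that the formula remains correct in total variation for $M=o(\alpha^{3/4})$. This range is also optimal.

It follows that the Bayati--Kim--Saberi sampler for graphs with $m$ edges and given degrees is asymptotically uniform in total variation for $d_{\max}=o(m^{3/8})$, beyond the exponent $1/4$. For $d$-regular graphs on $n$ vertices, we extend the range of the Steger--Wormald algorithm from $d=O(n^{1/2-\tau})$ to $d=o(n/(\log n)^2)$.
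\end{abstract}

\tableofcontents

\section{Introduction}

A simple way to sample a graph with given degrees is to pair half-edges one step at a time, never allowing a loop or a repeated edge. Steger and Wormald~\cite{SW} proved that this gives an asymptotically uniform $d$-regular graph on $n$ vertices when $d$ is a small power of $n$, and Kim and Vu~\cite{KV} reached $d=O(n^{1/3-\tau})$. Bayati, Kim and Saberi~\cite{BKS} added weights to handle irregular degrees. They showed that every graph has asymptotically the same probability when $d_{\max}=O(m^{1/4-\tau})$, where $m$ is the number of edges. For regular graphs they also proved convergence in total variation when $d=O(n^{1/2-\tau})$.

Other fast samplers stop at similar exponents. These include the exact linear-time algorithm of Arman, Gao and Wormald~\cite{AGW} for $d_{\max}=O(m^{1/4})$, the approximate sampler of Zhao~\cite{Zhao} for $d_{\max}=o(m^{1/4})$, and the linear-time approximate sampler of Gao and Wormald~\cite{GW} for $d=o(n^{1/2})$. Markov chains cover more degree sequences, with larger polynomial bounds on the running time; see for instance~\cite{FQW}.

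The closest earlier work is that of Kryven, Versendaal and de Vries~\cite{KVV}. They treat many sequential samplers at once as instances of the \emph{iterative maximal feasible independent set (IMFIS) process}. An instance has a size $\alpha$ and a constraint parameter $M$, which for graphs are $m$ and roughly $d_{\max}^2$. Their main theorem assumes $M=O(\alpha^{1/2}/(\log\alpha)^2)$. It gives the probability of every outcome with relative error $O(M^2\log\alpha/\alpha+M(\log\alpha)^2/\alpha)$, and bounds the rejection probability by $O(M/\alpha)$.

\paragraph*{Two thresholds.}
We determine the range in which their formula is valid. Outcome by outcome, it holds up to $M=c\alpha^{1/2}$ with a smaller and optimal error, and it can fail by an exponential factor at $M=C\alpha^{1/2}$. In total variation it holds for $M=o(\alpha^{3/4})$, under one extra condition on the constraints, and it can fail completely when $M/\alpha^{3/4}\to\infty$. The rejection bound holds up to $M=c\alpha/\log\alpha$. For regular graphs, symmetry takes us to $d=o(n/(\log n)^2)$.

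Two questions remain open here. Our extremal examples use forbidden edges or weights, so they do not identify the thresholds for plain degree sequences. Also, we expect the regular case to extend to all $d=o(n)$, but we do not prove this.

\paragraph*{Structure of the paper and proof techniques.}
Section~\ref{sec:graphs} states the results for graphs. Section~\ref{sec:setting} recalls the general process, Section~\ref{sec:main} states the main results, and Section~\ref{sec:apply} applies them to graphs. The proofs are in Section~\ref{sec:proofs}.

The pointwise estimate starts, as in~\cite{SW,KV,BKS,KVV}, from an average over the orders in which an outcome can be built. We replace polynomial concentration by a martingale that reveals the last steps first. For total variation we use a different method. We write down an approximate law for every stage of the process and add up the one-step errors. These errors are variances, which we bound by a Poincar\'e inequality for switchings. Its proof adapts to hard constraints the Bochner method of Boudou, Caputo, Dai Pra and Posta~\cite{BCDP} and the three-site reduction of Caputo~\cite{Caputo}. Related inequalities were proved for regular bipartite graphs by Tikhomirov and Youssef~\cite{TY}, and for $m\ge Cd_{\max}^8$ by Robertson~\cite{Rob}; ours needs only $m\ge Cd_{\max}^2$. We also use elementary switching counts in the manner of McKay~\cite{McKay}.

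\section{Sampling Graphs with Given Degrees}\label{sec:graphs}

Throughout, $c$ and $C$ denote positive absolute constants that may change between occurrences. Implied constants are absolute, and the size parameter ($m$, $n$ or $\alpha$) is sufficiently large. Total variation distances refer to a single run, whose outcome may be incomplete. The same bounds then hold after rejecting incomplete runs.

\subsection{Undirected, bipartite and directed graphs}

\begin{definition}[Iterative graph process \cite{BKS,KVV}]
Let $d_1,\dots,d_n$ be degrees with sum $2m$, and let $H$ be a graph of forbidden edges. Start from the empty graph, and let $x_i$ be $d_i$ minus the current degree of vertex $i$. As long as possible, add an edge $ij$ with $i\ne j$ that is neither present nor in $H$, with probability proportional to $x_ix_j(1-d_id_j/4m)$. The run is \emph{complete} if it adds $m$ edges. In the bipartite version, edges join the two parts and $4m$ is replaced by $2m$.
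\end{definition}

Directed graphs are sampled by the bipartite version, with the edge between the two copies of each vertex forbidden.

\begin{theorem}\label{thm:graphs}
Let $h_{\max}$ be the maximum degree of $H$ and let $\Delta:=d_{\max}(d_{\max}+h_{\max})$. Let $\mathcal H$ be the set of simple (respectively bipartite) graphs with the given degrees and no edge in $H$.
\begin{enumerate}[(i)]
\item If $\Delta\le cm^{1/2}$, each member of $\mathcal H$ is produced with probability $e^{O(\Delta(\Delta+\log m)/m)}/|\mathcal H|$.
\item If $\Delta\le cm/\log m$, the run is incomplete with probability $O(\Delta/m)$.
\item If $\Delta\le cm^{3/4}$, the total variation distance between the outcome and the uniform law on $\mathcal H$ is $O\big(\sqrt{\Delta/m}\,\log m+\Delta^2/m^{3/2}\big)$.
\end{enumerate}
\end{theorem}

Thus $d_{\max},h_{\max}=o(m^{1/4})$ suffices pointwise, and $d_{\max},h_{\max}=o(m^{3/8})$ suffices in total variation. The corresponding condition in~\cite{KVV} is $d_{\max},h_{\max}=O(m^{1/4}/\log m)$.

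\subsection{Regular graphs}

When all degrees equal $d$ and $H$ is empty, the process is the Steger--Wormald algorithm.

\begin{theorem}\label{thm:regular}
Let $nd$ be even and $1\le d\le n/(\log n)^2$. The total variation distance between the outcome of the Steger--Wormald algorithm and a uniformly random $d$-regular graph on $n$ vertices is $O(\sqrt{d/n}\,\log n)$.
\end{theorem}

This improves the range $d=O(n^{1/2-\tau})$ of~\cite[Theorem~2]{BKS}. The proof is in Section~\ref{sec:regular}.

\section{Configuration Spaces and the IMFIS Process}\label{sec:setting}

The process of~\cite{KVV} runs on a $2$-uniform graph with parameter $\ell$. By their classification, only the following two families occur when $\ell$ is fixed and $\alpha$ is large, so we work with them directly.

There are $2\alpha$ \emph{points}. For $\ell=4$ they form a single \emph{side}, and $V$ is the set of all pairs of points. For $\ell=2$ there are two sides of $\alpha$ points, and $V$ is the set of pairs with one point on each side. Let $\overline N(v)$ be the set of pairs meeting $v$. Independent sets are matchings. A matching $T$ with $\alpha-t$ pairs leaves a set $X=X(T)$ of $2t$ points uncovered, and $X$ contains $n_t:=\ell\binom t2+t$ pairs.

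An instance consists of a set $F\subset V$, an equivalence relation $R$ on $V$, and a weight function $\w:V\to\mathbb R$. A matching is \emph{feasible}, or an \emph{FIS}, if it avoids $F$ and has no two $R$-equivalent members. Let $\cG_t$ be the set of FISs of size $\alpha-t$. Members of $\cG_0$ are called \emph{FMISs}. Put
\[
R^*(v):=\{u:uRv\}\setminus(\overline N(v)\cup F),\qquad R^*(T):=\bigcup_{s\in T}R^*(s),\qquad \w(U):=\sum_{u\in U}\w(u).
\]
The pairs in $F\cup R^*(T)$ are \emph{blocked} by $T$.

\begin{definition}[IMFIS process \cite{KVV}]
Start from $T=\emptyset$. Let $W(T)$ be the sum of $e^{-\w(v)}$ over the unblocked pairs $v\subset X(T)$. While $W(T)>0$, add one such pair $v$, chosen with probability $e^{-\w(v)}/W(T)$. The final matching is $\Sinf$.
\end{definition}

Let $M\ge1$ be any number such that, for all $v\in V$ and all matchings $T$,
\begin{equation}\label{eq:M}
|\overline N(v)\cap F|,\quad |R^*(v)|,\quad |\overline N(v)\cap R^*(T)|,\quad \alpha|\w(v)|\ \le\ M,
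\end{equation}
and put $\eps:=M/\alpha$. The parameter of~\cite{KVV} must also dominate $|\overline N(v)\cap R^*(u)|^2$, which we do not require.

We use three facts repeatedly. For any matching, each point lies in at most $2M$ blocked pairs. For $s,v\notin F$, we have $v\in R^*(s)$ if and only if $s\in R^*(v)$. For an FIS $T$, the sets $F$, $T$ and $R^*(s)$, $s\in T$, are pairwise disjoint, so a blocked pair outside $F$ has a unique \emph{blocker} in $T$.

\section{Main Results}\label{sec:main}

As in~\cite{KVV}, put $P:=2/(\ell\alpha)$ and, for an FMIS $S$,
\[
\sP(S):=\exp\big(P|F|+\tfrac12P|R^*(S)|+P\w(V)-\w(S)\big)\prod_{t=1}^\alpha\frac t{n_t}.
\]
Our first theorem strengthens both parts of~\cite[Theorem~4.1]{KVV}.

\begin{theorem}\label{thm:point}
Let $\sE:=M(M+\log\alpha)/\alpha$.
\begin{enumerate}[(i)]
\item If $M\le c\alpha^{1/2}$, then $\PP(\Sinf=S)=e^{O(\sE)}\sP(S)$ for every FMIS $S$.
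\item If $M\le c\alpha/\log\alpha$, then $\PP(|\Sinf|<\alpha)=O(M/\alpha)$. In particular an FMIS exists.
\end{enumerate}
\end{theorem}

The second theorem needs one more condition: for every FIS $T$ and all points $x,y$,
\begin{equation}\label{eq:extra}
|\{(z,z'):zz'\in T,\ (xz)\,R\,(yz')\}|\le M.
\end{equation}
In the graph models the left side is $O(d_{\max})$.

\begin{theorem}\label{thm:tv}
Assume \eqref{eq:extra} and $M\le\alpha^{3/4}$. Let $\mu$ be the law on FMISs proportional to $\sP$. Then
\[
d_{\rm TV}(\Sinf,\mu)=O\Big(\sqrt{M/\alpha}\,\log\alpha+M^2/\alpha^{3/2}\Big).
\]
The same holds if $\mu(S)$ is proportional to $\sP(S)\exp(\sum_{s\in S}u(s))$ with $|u|=O(\eps^2)$.
\end{theorem}

If $\w(v)=\frac12P|R^*(v)|$, then $\sP$ is constant and $\mu$ is uniform. The next proposition shows that the error and range in Theorem~\ref{thm:point}(i), and the range in Theorem~\ref{thm:tv}, cannot be improved in order.

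\begin{proposition}\label{prop:sharp}
There are instances with $\ell=2$ and $R$ the identity relation as follows.
\begin{enumerate}[(i)]
\item For $1\le M\le\alpha$, some FMIS $S$ has $\log(\PP(\Sinf=S)/\sP(S))\ge cM\log\alpha/\alpha$.
\item For $k\ge2$ dividing $\alpha$, with $M=2k-2$ and $\w=0$, some FMIS $S$ has
\[
\log(\PP(\Sinf=S)/\sP(S))\ge cM^2/\alpha-CM\log\alpha/\alpha .
\]
If $11\alpha^{1/2}\le k\le\alpha/2$, then also $\PP(\Sinf=S)\ge2^k\max\{\sP(S),1/|\cG_0|\}$.
\item For $\alpha$ divisible by $4$ and $2\le M\le\alpha$, condition \eqref{eq:extra} holds, $\mu$ is uniform, and $d_{\rm TV}(\Sinf,\mu)\ge1-C\alpha^3/M^4$.
\end{enumerate}
\end{proposition}

\section{From the Main Results to Graphs}\label{sec:apply}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
We use the encoding of~\cite{KVV}. Give vertex $i$ a set of $d_i$ points, so that $\alpha=m$. Let $F$ consist of the loops and the pairs that induce an edge of $H$, and call two pairs equivalent if they join the same vertices. Define $\w$ by $e^{-\w(v)}=1-Pd_id_j/2$ for a pair $v$ joining $i$ and $j$. The IMFIS process then induces the graph process, and each member of $\mathcal H$ comes from $\prod_id_i!$ FMISs.

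The quantities in \eqref{eq:M} are $O(\Delta)$. In \eqref{eq:extra}, the points $z$ and $z'$ belong to different vertices, so $z$ must belong to the vertex of $y$. This leaves at most $d_{\max}$ choices. Hence we may take $M=C\Delta$.

A pair $s\notin F$ joining $i$ and $j$ has $|R^*(s)|=(d_i-1)(d_j-1)$, so
\[
\tfrac12P|R^*(s)|-\w(s)=-\tfrac12P(d_i+d_j-1)+O(\eps^2).
\]
The sum of $d_i+d_j-1$ over the pairs of an FMIS does not depend on the FMIS. Thus $\sP(S)$ is proportional to $\exp(-\sum_{s\in S}u(s))$ with $|u|=O(\eps^2)$. The three claims follow from Theorems~\ref{thm:point} and~\ref{thm:tv}; the constant of proportionality in (i) is found by summing over $\mathcal H$ and using (ii).
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

\subsection{Averaging over orders}\label{sec:orders}

We prove Theorem~\ref{thm:point}(i). Fix an FMIS $S$ and list it in a uniformly random order $s_1,\dots,s_\alpha$. We regard $U_t:=\{s_1,\dots,s_t\}$ as the \emph{last} $t$ pairs chosen. Let $\cF_t$ be generated by $s_1,\dots,s_t$, and write $\EE_t:=\EE(\,\cdot\mid\cF_t)$. With $z_t:=1-W(S\setminus U_t)/n_t$, summing over orders gives
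\begin{equation}\label{eq:orders}
\PP(\Sinf=S)=e^{-\w(S)}\Big(\prod_{t=1}^\alpha\frac t{n_t}\Big)\EE\Pi,\qquad \Pi:=\prod_{t=1}^\alpha(1-z_t)^{-1}.
\end{equation}
Let $A(v)$ be the set of the one or two members of $S$ that meet $v$. Then
\begin{equation}\label{eq:monomials}
n_tz_t=\sum_{v\in V}(1-e^{-\w(v)})1_{A(v)\subset U_t}+\sum_{v\in F\cup R^*(S)}e^{-\w(v)}1_{A(v)\subset U_t}-\sum_{s\in S}\sum_{v\in R^*(s)}e^{-\w(v)}1_{A(v)\cup\{s\}\subset U_t}.
\end{equation}

Let $\Gamma$ be the multigraph on $S$ with an edge $A(v)$ for each $v\in F\cup R^*(S)$. Its multiplicities are at most $\ell$ and its degrees at most $2M$. Let $D_j(s)$ count the edges from $s$ to $U_{j-1}$. Put $y_j:=D_j(s_j)/j\le\ell$, and let $e_t=\sum_{j\le t}jy_j$ be the number of edges inside $U_t$. We have
\begin{equation}\label{eq:y}
\EE_{j-1}y_j\le4\eps .
\end{equation}
For $j\le\alpha/2$ this follows from $\sum_sD_j(s)\le2Mj$, and otherwise from $D_j(s)\le2M$.

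Call $j$ \emph{heavy} if $y_j\ge1$ and \emph{light} otherwise. Let $h(t)$ count the heavy indices up to $t$, and let $\tau\ge0$ be the largest $t$ with $h(t)\ge t/2$. Finally put $\Sigma:=\sum_tz_t$. The theorem follows from three lemmas.

\begin{lemma}\label{lem:mean}
We have $\EE\Sigma=P|F|+\frac12P|R^*(S)|+P\w(V)+O(\sE)$.
\end{lemma}

\begin{lemma}\label{lem:endgame}
With $0^0:=1$, we have $\Pi\le(C\tau)^{h(\tau)}\exp(\Sigma+C\sE+C_0\sum_jy_j^2)$ for an absolute constant $C_0$.
\end{lemma}

\begin{lemma}\label{lem:mgf}
The variable $Y:=\Sigma-\EE\Sigma+C_0\sum_jy_j^2$ satisfies $\EE_te^Y\le e^{C(\sE+t)}$ for $0\le t\le\alpha$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:point}(i)]
Since $\Pi\ge e^\Sigma$, Jensen's inequality gives $\EE\Pi\ge e^{\EE\Sigma}$. For the upper bound, \eqref{eq:y} gives $\PP(h(t)=h)\le2^t(4\eps)^h$. Heavy indices are at most $2M$, so $h(t)\le2M$. We sum over the values $t$ of $\tau$ and $h\ge t/2$ of $h(\tau)$. In each term we keep only the $\cF_t$-measurable condition $h(t)=h$ and apply Lemmas~\ref{lem:endgame} and~\ref{lem:mgf}. This gives
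\[
e^{-\EE\Sigma}\,\EE\Pi\le e^{C\sE}\Big(1+\sum_{1\le h\le2M}\ \sum_{t=1}^{2h}(Ct)^he^{Ct}2^t(4\eps)^h\Big)\le e^{C\sE}\Big(1+\sum_{1\le h\le2M}2h(C_1h\eps)^h\Big)
\]
for an absolute constant $C_1$. If $M\le c\alpha^{1/2}$, then $C_1h\eps\le1/2$ in the last sum, so that sum is $O(\eps)$. Now apply \eqref{eq:orders} and Lemma~\ref{lem:mean}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mean}]
For $v\notin S$, the event $A(v)\subset U_t$ has probability $t(t-1)/(\alpha(\alpha-1))$. If $v\in R^*(s)$, requiring also $s\notin U_t$ multiplies this by $(\alpha-t)/(\alpha-2)$. Divide by $n_t$ and sum over $t$, using $t(t-1)/n_t=2/\ell+O(1/t)$. The two results are $P$ and $P/2$, each with error $O(\alpha^{-2}\log\alpha)$. For $v\in S$ the corresponding sum is $O(\alpha^{-1}\log\alpha)$. Insert these in \eqref{eq:monomials}, using $1-e^{-\w(v)}=\w(v)+O(\eps^2)$, $|V|=O(\alpha^2)$ and $|F|+|R^*(S)|=O(\alpha M)$.
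\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:endgame}]
We have
\[
W(S\setminus U_t)\ge e^{-\eps}(n_t-e_t),\qquad n_t-e_t=\sum_{j\le t}\big(1+\ell(j-1)-D_j(s_j)\big).
\]
Each summand is at least $1$, and is at least $j$ if $j$ is light. So if there are $i$ light indices up to $t$, then $(1-z_t)^{-1}\le C\min\{t,t^2/i^2\}$.

For $t>\tau$ we have $i>t/2$, so $1-z_t\ge c$ and $(1-z_t)^{-1}\le\exp(z_t+Cz_t^2)$. For $t\le\tau$, each heavy index contributes at most $C\tau$ to $\Pi$. The $k$ light indices $t_1<\dots<t_k\le\tau$ together contribute at most
\[
\prod_{i\le k}\frac{Ct_i^2}{i^2}\le C^k\binom\tau k^2\le(4C)^\tau .
\]
Since $e^{-z_t}\le C$ and $\tau\le2h(\tau)$, we get $\Pi\le(C\tau)^{h(\tau)}\exp(\Sigma+C\sum_tz_t^2)$. Finally $|z_t|\le C\eps+Ct^{-1}\sum_{j\le t}y_j$. Hardy's inequality $\sum_t(t^{-1}\sum_{j\le t}y_j)^2\le4\sum_jy_j^2$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mgf}]
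Write \eqref{eq:monomials} as $\sum_Ac_A1_{A\subset U_t}$, keeping its terms separate. The terms with $A$ containing a given $s$ have $\sum|c_A|=O(M)$. For $t\ge j$, given $\cF_j$, any $k$ specified members of $S\setminus U_j$ all lie in $U_t$ with a probability $\pi_k(t)\le(t/\alpha)^k$ that decreases in $k$. We set $\pi_k(t)=0$ for $k>t-j$. Therefore
\[
\EE_j\Sigma-\EE_{j-1}\Sigma=\phi_j(s_j)-\EE_{j-1}\phi_j(s_j),\qquad
\phi_j(s):=\sum_{A\ni s}c_A\sum_{t\ge j}\frac{\pi_{k(A)-1}(t)-\pi_{k(A)}(t)}{n_t},
\]
where $k(A):=|A\setminus U_{j-1}|$.

The terms with $k(A)\ge2$ contribute $O(\eps\log(e\alpha/j))$. For $k(A)=1$ the inner sum lies in $[0,2/j]$. Such terms from the first sum in \eqref{eq:monomials} contribute $O(\eps)$. The others contribute $O(D_j(s)/j)$, except for those in which $s$ is the blocker. These last terms are negative, and their number is $b_j(s):=|\{v\in R^*(s):A(v)\subset U_{j-1}\}|$. Hence
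\[
\phi_j(s_j)=O\big(y_j+\eps\log(e\alpha/j)\big)-\beta_j,\qquad0\le\beta_j\le Cb_j(s_j)/j .
\]
Here $b_j(s)\le M$ and $\sum_sb_j(s)\le e_{j-1}\le\ell j^2$, so $\EE_{j-1}\beta_j\le C$.

It follows that $Y_j:=\EE_j\Sigma-\EE_{j-1}\Sigma+C_0y_j^2$ is at most $C$. Since $e^x\le1+x+O(x^2)$ for $x$ bounded above,
\[
\EE_{j-1}e^{2Y_j}\le e^{Cv_j},\qquad v_j:=\EE_{j-1}(y_j^2+\beta_j^2)+\eps^2\log^2(e\alpha/j).
\]
The Cauchy--Schwarz inequality now gives
\begin{equation}\label{eq:cs}
\EE_te^Y\le e^{Ct}\Big(\EE_t\exp\Big(C\sum_jv_j\Big)\Big)^{1/2}.
\end{equation}

It remains to bound $\sum_jv_j$. The logarithmic terms and the indices $j>\alpha/2$ contribute $O(\eps^2\alpha)$. For $j\le\alpha/2$, writing $\Gamma$ also for the adjacency matrix,
\[
\EE_{j-1}\beta_j^2\le\frac{C\eps e_{j-1}}{j^2},\qquad\EE_{j-1}y_j^2\le\frac2{\alpha j^2}\sum_{i,i'<j}\Gamma^2(s_i,s_{i'}).
\]
The matrix $\Gamma^2$ has entries at most $2\ell M$ and row sums at most $4M^2$. On summing over $j$, the terms $i=i'$ give $O(\eps\log\alpha)$, and so
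\[
\sum_jv_j\le C\sE+C\sum_{i\le\alpha/2}\zeta_i,\qquad\zeta_i:=\eps y_i+\frac1{\alpha i}\sum_{i'<i}\Gamma^2(s_i,s_{i'}).
\]
We have $0\le\zeta_i\le C\eps$ and $\EE_{i-1}\zeta_i\le C\eps^2$. Thus $\EE_t\exp(C\sum_i\zeta_i)\le\exp(O(t+\eps^2\alpha))$, and \eqref{eq:cs} gives the lemma.
\end{proof}

\subsection{Rejection}

We prove Theorem~\ref{thm:point}(ii). Let $T_t$ be the state with $\alpha-t$ pairs. Call it \emph{sparse} if every uncovered point lies in at most $\theta_t:=\sqrt t/10+t/\log\alpha$ blocked pairs inside $X(T_t)$. A sparse state with $t\ge1$ has at most $t\theta_t\le n_t/5$ such pairs, so the process continues from it.

\begin{lemma}\label{lem:spread}
Let $A$ be a matching with $|A|\le\alpha/2$ and let $Z$ be a set of points. The probability that $T_\alpha,\dots,T_{t+1}$ are sparse, $A\subset T_t$ and $Z\subset X(T_t)$ is at most $(C/\alpha)^{|A|}(Ct/\alpha)^{|Z|}$.
\end{lemma}

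\begin{proof}
Put $u_j:=\theta_j/j+\eps$, so that $\sum_ju_j/j=O(1)$. From a sparse state $T_j$, every pair is chosen with probability at most $(1+Cu_j)/n_j$, and every unblocked pair with probability at least $e^{-2\eps}/n_j$.

Take $k$ uncovered points, and let $a\le2k/j$ be the fraction of the $n_j$ pairs that meet them. The next step avoids these points with probability at most
\[
\min\{1-a+Cu_jk/j,\ (1-a)(1+Cu_j)\}\le(1-a)(1+C'u_jk/j),
\]
where we use the first bound if $a\le1/2$ and the second otherwise.

Now fix the steps at which the pairs of $A$ are chosen. Every other step must avoid $Z$ and the points of the unchosen pairs of $A$. Multiplying the bounds, the required probability is at most $C^{|A|+|Z|}$ times the probability of $A\subset T_t$ and $Z\subset X(T_t)$ in the unconstrained uniform process. The latter is at most $(2/\alpha)^{|A|}(2t/\alpha)^{|Z|}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:point}(ii)]
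Suppose $T_t$ is the first state that is not sparse, and put $k:=\lfloor\theta_t\rfloor+1\le2M$. Then there are a point $x$ and a set $Z$ of $k$ other points, all uncovered, such that $xy$ is blocked for each $y\in Z$. Let $A\subset T_t$ be the set of blockers of these pairs. Call $(Z,A)$ a \emph{witness for $x$} if $|Z|=k$, $A$ is an FIS that blocks every $xy$ with $y\in Z$, and each member of $A$ is the blocker of at least one of these pairs. In particular $|A|\le k$.

To count witnesses, select each pair outside $F$ independently with probability $1/\alpha$. Keep a selected pair if no other selected pair meets it or is equivalent to it. The kept pairs form an FIS $\boldsymbol A$, and any FIS $A$ satisfies
\[
\PP(A\subset\boldsymbol A)\ge\alpha^{-|A|}(1-1/\alpha)^{5\alpha|A|}\ge(C\alpha)^{-|A|}.
\]
Among witnesses with $A\subset\boldsymbol A$, the set $Z$ determines $A$, and there are at most $(2eM/k)^k$ choices of $Z$. Taking expectations, the sum of $\alpha^{-|A|}$ over all witnesses for $x$ is at most $(CM/k)^k$.

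By Lemma~\ref{lem:spread}, $T_t$ is the first non-sparse state with probability at most
\[
2\alpha\,(CM/k)^k(Ct/\alpha)^{k+1}\le Ct\,(C_2\eps t/k)^k
\]
for an absolute constant $C_2$. We have $t/k\le\min\{10\sqrt t,\log\alpha\}$. If $C_2\eps\log\alpha\le1/2$, the bound is therefore at most $C\eps t^{3/2}2^{-\sqrt t/10}$. Its sum over $t$ is $O(\eps)$.
\end{proof}

\subsection{A Poincar\'e inequality}\label{sec:poincare}

In Sections~\ref{sec:poincare}--\ref{sec:regular} we assume \eqref{eq:extra}. Fix $t$ and put $q:=t/\alpha$. Take $\alpha$ \emph{slots} of two \emph{positions} each, with one position per side when $\ell=2$. Call the first $\alpha-t$ slots \emph{active}. An \emph{arrangement} $\omega$ is a bijection from positions to points that respects sides. Its active slots form a matching $T(\omega)$, and $\omega$ is \emph{feasible} if $T(\omega)$ is. A law on $\cG_t$ lifts to feasible arrangements, uniformly on each fibre.

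The letters $\sigma,\tau$ now denote transpositions of two positions on the same side. We write $\nabla_\sigma f(\omega):=f(\omega\sigma)-f(\omega)$.

\begin{definition}
Let $\eps\le\delta\le c$. A law $g\propto e^h$ on $\cG_t$ is \emph{$\delta$-smooth} if, whenever $\omega$ and $\omega\sigma$ are feasible,
\[
|\nabla_\sigma h(\omega)|\le\delta\qquad\text{and}\qquad\sum_\tau|\nabla_\sigma\nabla_\tau h(\omega)|\le\delta\alpha .
\]
The sum is over those $\tau$ disjoint from $\sigma$ for which $\omega\tau$ and $\omega\sigma\tau$ are feasible.
\end{definition}

All arguments in this subsection also work if we freeze the contents of one active slot and use only the other positions. By symmetry this amounts to conditioning on $s\in T$, and we write $\EE^s$ for the conditional expectation.

An active slot is \emph{in conflict} if its pair is in $F$ or is equivalent to another active pair.

\begin{lemma}\label{lem:repair}
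Suppose $T(\omega)$ becomes feasible after deleting at most two pairs, and let $i$ be a position. For all but $O(M)$ positions $j$ on its side, neither the slot of $i$ nor the slot of $j$ is in conflict in $\omega(ij)$. Moreover, any two feasible arrangements are joined by transpositions through feasible arrangements.
\end{lemma}

\begin{proof}
Exclude the slot of $i$ and the two exceptional slots. Let the slots of $i$ and $j$ hold $x\bar x$ and $z\bar z$, so that the new pairs are $\bar xz$ and $x\bar z$. Each is blocked by $T(\omega)$ for at most $2M$ choices of $j$. By \eqref{eq:extra}, they are active and equivalent for at most $M$ choices. This proves the first claim.

Let $\omega\ne\omega'$ be feasible. Choose $i\ne i'$ with $\omega(i')=\omega'(i)$. Then $\omega^*:=\omega(ii')$ differs from $\omega'$ in fewer positions than $\omega$ does, and all its conflicts involve the slot of $i$ or of $i'$. Apply the first claim to $\omega,\omega',\omega^*$ simultaneously, first at $i$ and then at $i'$. We obtain disjoint transpositions $(ij)$ and $(i'j')$, with product $\pi$, such that $\omega(ij)$, $\omega'(ij)$, $\omega\pi$, $\omega'\pi$ and $\omega^*\pi$ are feasible. Since $\omega^*\pi=\omega\pi(jj')$, we have joined $\omega$ to $\omega^*\pi$ and $\omega'$ to $\omega'\pi$. Induction on the number of differing positions finishes the proof.
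\end{proof}

\begin{lemma}\label{lem:poincare}
If $g$ is $\delta$-smooth, every $f$ satisfies
\[
\Var f\le\frac C\alpha\,\EE\sum_{\sigma:\ \omega\sigma\text{ feasible}}(\nabla_\sigma f)^2 .
\]
\end{lemma}

\begin{proof}
Set $g=0$ on infeasible arrangements. The generator $Lf:=\sum_\sigma\sqrt{g(\omega\sigma)/g(\omega)}\,\nabla_\sigma f$ is reversible for $g$, and it is irreducible by Lemma~\ref{lem:repair}. Its Dirichlet form is comparable to $\mathcal D:=\EE\sum_{\sigma:\,\omega\sigma\text{ feasible}}(\nabla_\sigma f)^2$. By the spectral theorem it suffices to prove $\EE(Lf)^2\ge c\alpha\mathcal D$. We have
\[
\EE(Lf)^2=\sum_{\omega,\sigma,\tau}\kappa\,\nabla_\sigma f\,\nabla_\tau f,\qquad\kappa(\omega,\sigma,\tau):=1_{\omega\text{ feasible}}\sqrt{g(\omega\sigma)g(\omega\tau)} .
\]
Discard the nonnegative terms with $\sigma=\tau$. For $\sigma\ne\tau$ we define a weight $\kappa_0\le\kappa$ that is constant on each coset $\omega\langle\sigma,\tau\rangle$.

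If $\sigma,\tau$ are disjoint, let $\kappa_0$ be the minimum of $\kappa(\cdot,\sigma,\tau)$ on the coset. The sum of $\nabla_\sigma f\nabla_\tau f$ over the coset is $(\nabla_\sigma\nabla_\tau f)^2\ge0$.

If $\sigma,\tau$ overlap, they generate the permutations of a triple of positions, and we let $\kappa_0$ be the minimum of $g$ on the coset. The three transpositions of the triple turn the coset into $K_{3,3}$, whose Laplacian has eigenvalues $0,3,6$. Hence, summing over the coset and over these transpositions,
\[
\sum_\omega\sum_{\sigma\ne\tau}\nabla_\sigma f\nabla_\tau f\ge\frac12\sum_\omega\sum_\sigma(\nabla_\sigma f)^2 .
\]
In the terms with weight $\kappa-\kappa_0$ we use $2|\nabla_\sigma f\nabla_\tau f|\le(\nabla_\sigma f)^2+(\nabla_\tau f)^2$. Altogether,
\begin{equation}\label{eq:bochner}
\EE(Lf)^2\ge\sum_{\omega,\sigma}(\nabla_\sigma f)^2\Big(\frac12\sum_{\text{triples containing }\sigma}\kappa_0-\sum_{\tau\ne\sigma}(\kappa-\kappa_0)\Big).
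\end{equation}

Fix feasible $\omega$ and $\omega\sigma$; the other terms vanish. For a triple containing $\sigma$, every element of the coset is within one transposition of $\omega$ or $\omega\sigma$. By Lemma~\ref{lem:repair}, the whole coset is feasible for all but $O(M)$ triples, and then $\kappa$ and $\kappa_0$ are both $(1+O(\delta))g(\omega)$. The remaining triples cost $O(M)g(\omega)$.

Now let $\tau$ be disjoint from $\sigma$. If the coset is feasible, then $\kappa-\kappa_0\le Cg(\omega)|\nabla_\sigma\nabla_\tau h|$. If $\omega\tau$ is infeasible, then $\kappa=0$. This leaves those $\tau$ for which only $\omega\sigma\tau$ is infeasible. At most $O(M)$ of them touch a slot of $\sigma$, by Lemma~\ref{lem:repair}. Each of the others creates a pair in $R^*(s)$ for one of the two pairs $s$ created by $\sigma$. A given pair is created by at most two transpositions, so again there are $O(M)$ of them.

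The bracket in \eqref{eq:bochner} is thus at least $(\frac12-O(\delta))\alpha g(\omega)\ge\frac14\alpha g(\omega)$.
\end{proof}

\begin{corollary}\label{cor:var}
Let $f=f_\emptyset(X)+\sum_{s\in T}f_s(X)$, where $f_\emptyset$ and $f_s$ are functions of a set of points and $f_s$ ignores the points of $s$. Let $\partial_yf$ be the change in this expression when $y$ is added to $X$ and $T$ is kept fixed. Under a $\delta$-smooth law,
\[
\Var f\le C\,\EE\Big(\sum_{s\in T}f_s^2+q\sum_{y\notin X}(\partial_yf)^2\Big).
\]
\end{corollary}

\begin{proof}
Let a transposition take $T$ to $T'$. The difference $f(T')-f(T)$ contains the terms $-f_s(X(T))$ for the at most two removed pairs, and $f_s(X(T'))$ for the added ones. If the transposition exchanges an uncovered point $x$ with a covered point $y$, then $X(T)\cup\{y\}=X(T')\cup\{x\}$, so the rest of the difference is $\partial_yf(T)-\partial_xf(T')$. Otherwise the rest is zero. A pair is removed by $O(\alpha)$ transpositions, and $y$ is uncovered by at most $2t$. The terms evaluated at $T'$ are bounded in the same way, because $g(T)\le e^\delta g(T')$.
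\end{proof}

\begin{lemma}\label{lem:marginals}
Let $t\ge1$ and let $g$ be $\delta$-smooth. For distinct points $y,z$,
\[
\PP(y\in X)=q+O(q\delta),\qquad\PP(y,z\in X)=q^2+O(q^2\delta+q/\alpha).
\]
The same holds conditionally on $s\in T$ if $y,z\notin s$.
\end{lemma}

\begin{proof}
Let $N$ be the size of a side, and let $i$ be an inactive position on the side of $y$. We show that $\PP(\omega(i)=y)=(1+O(\delta))/N$. The proof remains valid when one further inactive position is frozen to hold $z$, so summing over $i$ gives both claims.

If $\omega(i)=y$, then $N-O(M)$ transpositions $(ij)$ preserve feasibility, and the result determines $\omega$. This gives the upper bound.

Conversely, from any $\omega$ we may swap $y$ into position $i$, and this map is at most $N$-to-one. The swap is feasible unless $y$ has a partner $\bar y$ in $T$ and the pair $\{\omega(i),\bar y\}$ is blocked. Call this event $\mathcal B$. For $\omega\in\mathcal B$, there are $N-O(M)$ feasible transpositions $(ik)$ that leave $y\bar y$ and the blocker, if any, in place. Afterwards position $k$ holds one of the at most $2M$ points that form a blocked pair with $\bar y$. Double counting gives $\PP(\mathcal B)=O(\eps)$, and the lower bound follows.
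\end{proof}

\subsection{Approximate laws}

The next lemma is the usual telescoping bound for an approximate solution of a forward equation. Write $T-s$ for $T\setminus\{s\}$, write $\sd$ for the standard deviation, and put $\dev f:=\min_a\EE|f-a|\le\sd f$.

\begin{lemma}\label{lem:telescope}
Let $g_t$ be a law on $\cG_t$ for $0\le t\le t_0$, where $g_{t_0}$ is the law of the process after $\alpha-t_0$ steps. Let $\rho_t,\rho'_t\ge0$ be functions on $\cG_t$ with $g_t$-means at least $c$, where $\rho_t=0$ whenever $W=0$. Suppose that, as functions of $T\in\cG_t$,
\begin{equation}\label{eq:forward}
\sum_{s\in T}(g_{t+1}\rho_{t+1})(T-s)\frac{e^{-\w(s)}}{W(T-s)}\ \propto\ (g_t\rho'_t)(T)\qquad(0\le t<t_0).
\end{equation}
Then $d_{\rm TV}(\Sinf,g_0)\le C\sum_{t<t_0}(\dev\rho_{t+1}+\dev\rho'_t)$, with each deviation taken under the law on the same level.
\end{lemma}

\begin{proof}
Reweighting a law by $\rho$ and normalising moves it by at most $2\dev\rho/\EE\rho$ in $\ell^1$. By \eqref{eq:forward}, one step of the process maps the reweighted $g_{t+1}$ to the reweighted $g_t$, with no loss of mass. A step, with stuck states discarded, is an $\ell^1$ contraction. The triangle inequality finishes the proof.
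\end{proof}

We now split $W$ into parts. For an FIS $T$, put
\[
\psi^\emptyset(v):=1-e^{-\w(v)}1_{v\notin F},\qquad\psi^s(v):=e^{-\w(v)}1_{v\in R^*(s)},\qquad\psi_T:=\psi^\emptyset+\sum_{s\in T}\psi^s .
\]
These functions are bounded, and for every point $y$ and every pair $s\notin F$,
\begin{equation}\label{eq:psi}
\sum_z|\psi^\emptyset(yz)|+\sum_{s'\in T}\sum_z\psi^{s'}(yz)\le CM,\qquad\sum_v\psi^s(v)\le CM .
\end{equation}
For $T\in\cG_t$, let $\chi_y:=1_{y\in X}$ and $\eta_y:=\chi_y-q$. Then $W=n_t-\Psi_1-\Psi_2$, where
\[
\Psi_1:=q\sum_{yz\in V}\psi_T(yz)(\chi_y+\chi_z-q),\qquad\Psi_2:=\sum_{yz\in V}\psi_T(yz)\eta_y\eta_z .
\]

\begin{lemma}\label{lem:psi}
Let $t\ge1$ and let $g$ be $\delta$-smooth.
\begin{enumerate}[(i)]
\item We have $|\Psi_1|\le C\eps t^2$, $\Var\Psi_1\le C\eps^2t^3$ and $|\EE\Psi_2|\le C\eps t^2$.
\item Let $\Lambda\ge1$. Suppose that $|\EE\eta_z|\le\sqrt{\Lambda q/M}$ for all $z$, and that
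\[
|\EE^s\eta_z|\le\sqrt{\Lambda q/M},\qquad|\EE^s\eta_y\eta_z|\le q\sqrt{\Lambda/M}
\]
whenever $yz\in R^*(s)$ and $\PP(s\in T)>0$. Then $\Var\Psi_2\le C\Lambda\eps t^2$.
\item The hypothesis of (ii) holds with $\Lambda=C(1+q\delta^2M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:psi}, $|\Psi_1|\le CqtM$. Apply Corollary~\ref{cor:var} to $\Psi_1$, with $f_s$ the contribution of $\psi^s$. We have $|f_s|,|\partial_y\Psi_1|\le CqM$ and $\sum_{s\in T}|f_s|\le CqtM$, so the variance is $O(q^2M^2t)$. Lemma~\ref{lem:marginals} gives
\[
\EE\eta_y\eta_z,\ \EE^s\eta_y\eta_z=O(q^2\delta+q/\alpha)=O(q^2).
\]
Hence $|\EE\Psi_2|\le Cq^2\alpha M$. The same estimate and Lemma~\ref{lem:marginals} also give (iii).

(ii) Define
\[
K_s:=\sum_{yz}\psi^s(yz)\eta_y\eta_z,\qquad D_{s,y}:=\sum_z\psi^s(yz)\eta_z,\qquad m_{s,y}:=\sum_z\psi^s(yz),\qquad D_y:=\sum_z\psi_T(yz)\eta_z .
\]
Then $\partial_yK_s=D_{s,y}$ and $\partial_y\Psi_2=D_y$. We bound means by the hypothesis and variances by Corollary~\ref{cor:var}. With \eqref{eq:psi}, this gives in turn
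\begin{align*}
\EE^sD_{s,y}^2&\le\Lambda qm_{s,y}^2/M+Cqm_{s,y}\le C\Lambda qm_{s,y},\\
\EE^sK_s^2&\le C\Lambda q^2M+Cq\sum_y\EE^sD_{s,y}^2\le C\Lambda q^2M,\\
\EE D_y^2&\le C\Lambda qM+C\,\EE\sum_{s\in T}D_{s,y}^2+CqM\le C\Lambda qM,\\
\Var\Psi_2&\le C\,\EE\sum_{s\in T}K_s^2+Cq\sum_y\EE D_y^2\le C\Lambda q^2\alpha M=C\Lambda\eps t^2 .\qedhere
\end{align*}
\end{proof}

In the next two subsections we write $r:=\alpha-t$ and $L_t:=\sum_{j=t+1}^\alpha1/j$. We have $L_t\le\log(e\alpha/(t+1))$, and $L_t\le2r/\alpha$ for $t\ge\alpha/2$. Therefore
\begin{equation}\label{eq:sums}
\sum_{t<\alpha}\frac{L_t^2}r=O(1),\qquad\sum_{t<\alpha}\frac{L_t^2}{r^2}=O(1/\alpha),\qquad\sum_{t=1}^\alpha\frac{1+L_t}{\sqrt t}=O(\sqrt\alpha).
\end{equation}

\subsection{Total variation}

We prove Theorem~\ref{thm:tv}. For $T\in\cG_t$, let $T_j$ be a uniformly random subset of $T$ of size $\alpha-j$, and define
\[
\Phi(T):=\sum_{j=t+1}^\alpha\frac{\EE\,\Psi_1(T_j)}{n_j},\qquad g_t(T)\propto e^{-\w(T)+\Phi(T)},
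\]
where $\Psi_1(T_j)$ is evaluated with $q=j/\alpha$. Write $z_i:=\Psi_i/n_t$ on $\cG_t$ for $i=1,2$. By construction,
\begin{equation}\label{eq:recursion}
\Phi(T)=\frac1r\sum_{s\in T}(\Phi+z_1)(T-s).
\end{equation}

\paragraph*{Smoothness.}
Put $\bar\chi_y:=1-\chi_y$. On each level, $\Psi_1$ is a constant plus $-qA_1+q(2-q)A_2-qA_3$, where
\[
A_1:=\sum_{yz}\psi^\emptyset(yz)(\bar\chi_y+\bar\chi_z),\qquad A_2:=\sum_{s\in T}\sum_v\psi^s(v),\qquad A_3:=\sum_{s\in T}\sum_{yz}\psi^s(yz)(\bar\chi_y+\bar\chi_z).
\]
The functions $A_1$ and $A_2$ have the form $\sum_{s\in T}f_1(s)$, and $A_3$ has the form $\sum_{\{s,s'\}\subset T}f_2(s,s')$. By \eqref{eq:psi} and the symmetry of $R^*$, every $s\notin F$ and every FIS $T$ satisfy
\begin{equation}\label{eq:pairtype}
|f_1(s)|\le CM,\qquad\sum_{s'\in T}|f_2(s,s')|\le CM,\qquad\sum_{s'\in V\setminus F}|f_2(s,s')|\le C\alpha M .
\end{equation}
Averaging over $T_j$ multiplies each $A_i$ by a number in $[0,1]$. Hence $\Phi$ on $\cG_t$, and $\Phi+z_1$ on $\cG_{t+1}$, are each a constant plus a combination of $A_1,A_2,A_3$ with coefficients $O(L_t/\alpha)$.

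It follows that $g_t$ is $\delta_t$-smooth with $\delta_t=C\eps(1+L_t)$. The bound on first differences is immediate from \eqref{eq:pairtype}, and it also handles the $O(\alpha)$ transpositions $\tau$ that touch a slot of $\sigma$. For any other $\tau$, the second difference consists of terms $f_2(s,s')$ with $s$ removed or created by $\sigma$, and $s'$ removed or created by $\tau$. A given $s'$ is removed by $O(\alpha)$ transpositions and created by at most two, so \eqref{eq:pairtype} applies again.

\paragraph*{One-step errors.}
Condition \eqref{eq:forward} holds with $t_0=\alpha$ and
\[
\rho_t:=(1-z_1-z_2)e^{z_1},\qquad\rho'_t(T):=\frac1r\sum_{s\in T}e^{Y_s},\qquad Y_s:=(\Phi+z_1)(T-s)-\Phi(T).
\]

Lemma~\ref{lem:psi}(i) gives $z_1=O(\eps)$ and $\EE z_2=O(\eps)$, so $\EE\rho_t\ge1/2$. On the range of $z_1$, the function $x\mapsto(1-x-\EE z_2)e^x$ has derivative $O(\eps)$. By Lemma~\ref{lem:psi},
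\[
\dev\rho_t\le C\eps\sd z_1+C\sd z_2\le\frac{C\sqrt\eps}t+\frac{C\eps^2(1+L_t)}{\sqrt t}.
\]

By \eqref{eq:recursion}, the $Y_s$ sum to zero. Thus $\rho'_t=r^{-1}\sum_s(e^{Y_s}-Y_s)\ge1$. Moreover, $-Y_s$ is the centred version of $f(T)-f(T-s)$, where $f$ is the combination of the $A_i$ that represents $\Phi+z_1$. So \eqref{eq:pairtype} gives $|Y_s|\le C\eps L_t$. It also shows that a transposition changes the vector $(Y_s)$, indexed by active slots, by $O(\eps L_t)$ in $\ell^1$. Since $e^x-x$ has derivative $O(\eps L_t)$ on this range, $|\nabla_\sigma\rho'_t|\le C\eps^2L_t^2/r$. Lemma~\ref{lem:poincare} gives
\[
\dev\rho'_t\le C\sqrt\alpha\,\eps^2L_t^2/r .
\]
By Lemma~\ref{lem:telescope} and \eqref{eq:sums}, we obtain $d_{\rm TV}(\Sinf,g_0)=O(\sqrt\eps\log\alpha+\eps^2\sqrt\alpha)$.

\paragraph*{The final law.}
On $\cG_0$, the function $A_1$ is constant and $A_3=2A_2$. With $q=j/\alpha$, averaging over $T_j$ multiplies $A_2$ by $1-q$ and $A_3$ by $(1-q)(1-j/(\alpha-1))$. So $\Phi$ is a constant plus $A_2$ times
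\[
(1+O(1/\alpha))\sum_{j=1}^\alpha\frac{(j/\alpha)^2(1-j/\alpha)}{n_j}=\frac P2+O(\alpha^{-2}\log\alpha).
\]
Hence, in both cases of the theorem, $\mu\propto g_0e^U$ with $U=\sum_{s\in S}\tilde u(s)$ and $|\tilde u|\le C(\eps^2+\eps\log\alpha/\alpha)$. The laws proportional to $g_0e^{\theta U}$, $0\le\theta\le1$, are $2\delta_0$-smooth. The derivative of this family in $\theta$ has $\ell^1$ norm at most $\sd U$, which is at most $C\sqrt\alpha\max|\tilde u|$ by Corollary~\ref{cor:var}. Thus $d_{\rm TV}(g_0,\mu)$ also satisfies the required bound.\hfill$\square$

\subsection{Regular graphs}\label{sec:regular}

We prove Theorem~\ref{thm:regular}. The case $d=1$ is trivial, so let $d\ge2$ and $p:=d/n$. Use the encoding of Section~\ref{sec:apply} with $\w=0$. Then $\alpha=nd/2$, and we may take $M=2d^2$, so $\eps=4p$. We identify $T\in\cG_t$ with its graph. Let $x_u$ be the number of uncovered points at vertex $u$, and put
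\[
\lambda:=qd=\frac{2t}n,\qquad\bar d:=d-\lambda,\qquad\xi_u:=x_u-\lambda,\qquad Q:=\sum_u\xi_u^2,\qquad J:=\sum_{uv\in T}\xi_u\xi_v .
\]
We have $\sum_u\xi_u=0$, and vertex $u$ has degree $\bar d-\xi_u$. Consequently
\begin{equation}\label{eq:regids}
\sum_{uv\in T}(\xi_u+\xi_v)=-Q,\qquad\sum_{uv\in T}(\xi_u+\xi_v)^2=\bar dQ-\sum_u\xi_u^3+2J,\qquad Q\le2d\min\{t,r\}.
\end{equation}
Expanding $W=\sum_{u<v}x_ux_v-\sum_{uv\in T}x_ux_v$ gives
\[
W=W_0+\lambda Q-(J+Q/2),\qquad W_0:=\tfrac12\lambda^2n(n-1-\bar d)\in[t^2,2t^2].
\]

\paragraph*{The approximate laws.}
Let $g_t\propto e^{-b_tQ}$. For $t\ge1$ put $a_t:=\lambda/W_0\le2/(tn)$. Set $b_{\alpha-1}:=0$, and for $t\le\alpha-2$ define
\[
\beta_t:=b_{t+1}+a_{t+1},\qquad\gamma_t:=2\beta_t(1+\beta_t\bar d)/r,\qquad b_t:=\beta_t-\gamma_t .
\]
Since $r\ge2$ and $p\log n=o(1)$, induction gives $|b_t|\le|\beta_t|\le2L_t/n$. First differences of $Q$ are $O(d)$. Its second differences are $O(1)$, and for a given $\sigma$ they vanish for all but $O(d\alpha)$ transpositions $\tau$. So $g_t$ is $\delta$-smooth with $\delta=Cp\log n$.

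The law $g_{\alpha-1}$ is the law after one step, and $g_0$ is uniform. Up to a constant, $Q(T-uv)=Q(T)+2(\xi_u+\xi_v)$. Hence \eqref{eq:forward} holds with $t_0=\alpha-1$ and
\[
\rho_t:=e^{-a_tQ}\frac W{W_0},\qquad\rho'_t:=e^{-\gamma_tQ}\,\frac1r\sum_{uv\in T}e^{-2\beta_t(\xi_u+\xi_v)} .
\]
On level $0$ we have $\rho'_0=1$, so from now on let $1\le t\le\alpha-1$.

\paragraph*{Moments.}
The law $g_t$ is invariant under permutations of the vertices and of the points at each vertex. Thus $\EE\eta_z=0$ and $\EE\xi_u=0$. Corollary~\ref{cor:var} gives $\EE\xi_u^2\le Cq\bar d\le C\lambda$. It also gives $\Var\xi_u^k\le Cd\,\EE(1+|\xi_u|)^{2k-2}$ for $k=2,3$, so $\EE\xi_u^4\le Cd^2$ and $\EE\xi_u^6\le Cd^3$. Applying it to $Q-|X|$, for which $\partial_y=2\xi_u$ when $y$ is at $u$, and to $\sum_u\xi_u^3$, we get
\begin{equation}\label{eq:Q}
\Var Q\le Cn\lambda^2,\qquad\EE Q^2\le Ct^2,\qquad\Var\sum_u\xi_u^3\le Cnd^3 .
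\end{equation}

Let $s$ be a pair joining $u$ and $v$. By symmetry,
\[
\EE^s\xi_u=\frac{\EE\,\xi_u(\bar d-\xi_u)}{\bar d}=-\frac{\EE\xi_u^2}{\bar d}=O(q),
\]
and the conditional form of Corollary~\ref{cor:var} gives $\EE^s\xi_u^2\le C\lambda$. Given $s\in T$, the sum of $\eta_z$ over the other $d-1$ points at $u$ is $\xi_u+q$. By symmetry and Cauchy--Schwarz, $\EE^s\eta_z$ and $\EE^s\eta_y\eta_z$ are therefore $O(q/d)$ for $yz\in R^*(s)$. So Lemma~\ref{lem:psi}(ii) applies with $\Lambda=O(1)$.

Up to constants, loops contribute $Q/2$ to $\Psi_2$, and the other blocked pairs contribute $\sum_{uv\in T}(\xi_u+q)(\xi_v+q)$, which is $J-qQ$. With \eqref{eq:Q} and $\EE^s|\xi_u\xi_v|\le C\lambda$, we conclude that
\begin{equation}\label{eq:J}
\sd J+\sd Q\le C\sqrt p\,t,\qquad|\EE J|+\EE Q\le Cdt .
\end{equation}

\paragraph*{One-step errors.}
We have $a_tQ\le4p$, and $\EE W\ge t^2/2$ by Lemma~\ref{lem:psi}(i). So $\EE\rho_t\ge c$. With $K:=(J+Q/2)/W_0$,
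\[
\rho_t=e^{-a_tQ}(1+a_tQ-K)=1-\EE K+O\big((a_tQ)^2+|K-\EE K|+a_tQ|\EE K|\big).
\]
By \eqref{eq:Q} and \eqref{eq:J}, $\dev\rho_t\le C(n^{-2}+\sqrt p/t)$.

Write $\beta:=\beta_t$ and $\varphi(x):=e^{-2\beta x}-1+2\beta x-2\beta^2x^2$. By \eqref{eq:regids} and the choice of $\gamma_t$,
\[
\rho'_t=e^{-\gamma_tQ}(1+\gamma_tQ+B),\qquad rB:=2\beta^2\Big(2J-\sum_u\xi_u^3\Big)+\sum_{uv\in T}\varphi(\xi_u+\xi_v).
\]
For $|x|\le3d$ we have $|\varphi(x)|\le C|\beta x|^3$ and $|\varphi'(x)|\le C|\beta|^3x^2$. Since degrees and $|\xi_u|$ are at most $d$, both $|B|$ and $|\gamma_tQ|$ are at most $C|\beta|Q/r\le C|\beta|d=o(1)$. Thus $\rho'_t\ge1/2$ and
\[
\rho'_t=1+B+O(\beta^2Q^2/r^2).
\]
Apply Corollary~\ref{cor:var} to $f=\sum_{uv\in T}\varphi(\xi_u+\xi_v)$. For a point $y$ at $u$, Cauchy--Schwarz gives
\[
(\partial_yf)^2\le C\beta^6d\sum_{v:\,uv\in T}(1+\xi_u^4+\xi_v^4).
\]
Therefore $\Var f\le C\beta^6(nd\,\EE\xi_u^6+nd^3(1+\EE\xi_u^4))\le C\beta^6nd^5$. Together with \eqref{eq:Q} and \eqref{eq:J}, this gives $\sd B\le C\beta^2\sqrt{nd^3}/r$, and hence
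\[
\dev\rho'_t\le CL_t^2\big(p^{3/2}/r+d^2/r^2\big).
\]
By Lemma~\ref{lem:telescope} and \eqref{eq:sums}, the total variation distance is $O(\sqrt p\log n+p+p^{3/2})=O(\sqrt p\log n)$.\hfill$\square$

\subsection{Sharpness}

We prove Proposition~\ref{prop:sharp}. Here $n_t=t^2$ and $P=1/\alpha$. In (i) and (ii) we fix a perfect matching $S$ and use \eqref{eq:orders}.

(i) Take $F=\emptyset$ and $\w=\eps1_S$. Then $z_t=(1-e^{-\eps})/t$ in every order, so
\[
\log\frac{\PP(\Sinf=S)}{\sP(S)}\ge-\eps+\sum_tz_t\ge c\eps\log\alpha .
\]

(ii) Split $S$ into blocks of $k$ pairs. Let $F$ consist of the pairs that meet two different members of one block. Then $\sP(S)=e^{k-1}/\alpha!$ and $\EE z_t=\frac{t-1}t\cdot\frac{k-1}{\alpha-1}$. By Jensen's inequality,
\[
\log\EE\Pi\ge\sum_t\Big(\EE z_t+\tfrac12(\EE z_t)^2\Big)\ge k-1-\frac{Ck\log\alpha}\alpha+\frac{ck^2}\alpha,
\]
which is the first claim.

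Every factor of $\Pi$ is at least $1$, and if $U_k$ is a block then the first $k$ factors have product $k!$. So for $k\ge11\alpha^{1/2}$,
\[
\alpha!\,\PP(\Sinf=S)=\EE\Pi\ge k!\Big/\binom\alpha k\ge\Big(\frac{k^2}{e^2\alpha}\Big)^k\ge(2e^2)^k .
\]
A doubly stochastic $\alpha\times\alpha$ matrix has permanent at least $\alpha!/\alpha^\alpha$~\cite{Ego,Fal}. The allowed pairs form an $(\alpha-k+1)$-regular bipartite graph, so $|\cG_0|\ge\alpha!(1-k/\alpha)^\alpha\ge\alpha!\,e^{-2k}$. The second claim follows.

(iii) Take $F=\emptyset$, call half of the points on each side \emph{slow}, and put $\theta:=\eps/2$. Let $\w(v)$ be $\theta$ times the number of slow points in $v$. Then $\w(S)$ is constant, so $\mu$ is uniform, and \eqref{eq:extra} is immediate. The process draws the two sides independently without replacement, giving slow points weight $e^{-\theta}$, and matches them in order. The case $\theta=0$ produces $\mu$.

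Let $N$ count the chosen pairs with two slow points, and let $p_j$ be the probability that the $j$th draw on one side is slow. Since $\sum_jp_j=\alpha/2$,
\[
\EE N=\sum_jp_j^2=\frac\alpha4+\sum_j\Big(p_j-\frac12\Big)^2,
\]
while the mean under $\mu$ is $\alpha/4$. During the first $\alpha/4$ draws, the fraction of slow points among those remaining stays in $[1/4,3/4]$. Its expectation therefore grows by at least $c\theta/\alpha$ per draw. Hence $\sum_{j>\alpha/4}(p_j-1/2)\ge c\theta\alpha$, and Cauchy--Schwarz gives $\EE N\ge\alpha/4+c\theta^2\alpha$.

Consider two urns of the same size whose numbers of slow points differ by one. They can be coupled so that, at their first disagreement, the urn with more slow points draws a slow one. From then on they coincide. So revealing the types of the $2\alpha$ draws one at a time gives a martingale for $N$ with increments at most $2$. Thus $\Var N\le8\alpha$ under both laws, and Chebyshev's inequality gives $d_{\rm TV}(\Sinf,\mu)\ge1-C/(\theta^4\alpha)$.\hfill$\square$

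\begin{thebibliography}{BCDP06}
\bibitem[AGW21]{AGW} A. Arman, P. Gao and N. Wormald. Fast uniform generation of random graphs with given degree sequences. \emph{Random Structures Algorithms} 59 (2021). arXiv:1905.03446.
\bibitem[BKS10]{BKS} M. Bayati, J. H. Kim and A. Saberi. A sequential algorithm for generating random graphs. \emph{Algorithmica} 58 (2010), 860--910.
\bibitem[BCDP06]{BCDP} A.-S. Boudou, P. Caputo, P. Dai Pra and G. Posta. Spectral gap estimates for interacting particle systems via a Bochner-type identity. \emph{J. Funct. Anal.} 232 (2006), 222--258.
\bibitem[Cap08]{Caputo} P. Caputo. On the spectral gap of the Kac walk and other binary collision processes. \emph{ALEA} 4 (2008). arXiv:0807.3415.
\bibitem[Ego81]{Ego} G. P. Egorychev. The solution of van der Waerden's problem for permanents. \emph{Adv. Math.} 42 (1981), 299--305.
\bibitem[Fal81]{Fal} D. I. Falikman. Proof of the van der Waerden conjecture on the permanent of a doubly stochastic matrix. \emph{Mat. Zametki} 29 (1981), 931--938.
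\bibitem[FQW26]{FQW} W. Fu, Q. Qin and G. Wang. Spectral gap for the binary fixed-margin swap chain. arXiv:2606.22636.
\bibitem[GW17]{GW} P. Gao and N. Wormald. Uniform generation of random regular graphs. \emph{SIAM J. Comput.} 46 (2017), 1395--1427.
\bibitem[KV06]{KV} J. H. Kim and V. H. Vu. Generating random regular graphs. \emph{Combinatorica} 26 (2006), 683--708.
\bibitem[KVV26]{KVV} I. Kryven, R. Versendaal and M. de Vries. Unified framework for asymptotically uniform iterative construction of generalised random graphs with local constraints. arXiv:2608.07239.
\bibitem[McK85]{McKay} B. D. McKay. Asymptotics for symmetric 0-1 matrices with prescribed row sums. \emph{Ars Combin.} 19A (1985), 15--25.
\bibitem[Rob26]{Rob} S. J. Robertson. Mixing times of switch chains via high-dimensional expansion. arXiv:2610.09506.
\bibitem[SW99]{SW} A. Steger and N. C. Wormald. Generating random regular graphs quickly. \emph{Combin. Probab. Comput.} 8 (1999), 377--396.
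\bibitem[TY23]{TY} K. Tikhomirov and P. Youssef. Sharp Poincar\'e and log-Sobolev inequalities for the switch chain on regular bipartite graphs. \emph{Probab. Theory Related Fields} 185 (2023).
\bibitem[Zha13]{Zhao} J. Y. Zhao. Expand and contract: sampling graphs with given degrees and other combinatorial families. arXiv:1308.6627.
\end{thebibliography}

\end{document}
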